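\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TC}{\mathcal{T}C^*(\Lambda)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lsp}{\operatorname{span}}
\renewcommand{\theenumi}{\alph{enumi}}

\title[KMS states for higher-rank graphs: a short proof]{KMS states on the Toeplitz algebras of higher-rank graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L30, 46L55}

\begin{document}

\begin{abstract}
Take a finite higher-rank graph, and let the real line act on its Toeplitz algebra through a one-parameter subgroup of the gauge torus. An Huef, Laca, Raeburn and Sims showed that at large inverse temperatures the KMS states form a simplex with one extreme point for each vertex. We give a short and elementary proof of their theorem. The main step is a linear identity which shows that a bounded self-adjoint functional satisfying the KMS condition, whether positive or not, is determined by its values on the vertex projections. The classification then comes down to inverting one matrix. We also recover their uniqueness theorem at the critical inverse temperature.
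\end{abstract}

\maketitle

\section{Introduction}

The KMS states of a graph algebra are governed by the growth of the number of paths in the graph. The model result is that of Enomoto, Fujii and Watatani \cite{EFW}: the gauge dynamics on a simple Cuntz-Krieger algebra $\mathcal{O}_A$ has exactly one KMS state, and its inverse temperature is the logarithm of the spectral radius $\rho(A)$. The Toeplitz extension has, in addition, a simplex of Gibbs states at each larger inverse temperature \cite{EL, LN, HLRS1}.

An Huef, Laca, Raeburn and Sims \cite{HLRS} carried this picture over to the higher-rank graphs of Kumjian and Pask \cite{KP}. Their main theorem \cite[Theorem~6.1]{HLRS} concerns a finite $k$-graph $\Lambda$ with vertex matrices $A_1,\dots,A_k$, and the dynamics on the Toeplitz algebra $\TC$ determined by a vector $r$. It parametrises the KMS$_\beta$ states by a simplex of dimension $|\Lambda^0|-1$ whenever $\beta r_j>\ln\rho(A_j)$ for all $j$. The hard part is to show that no states have been missed when the $r_j$ are rationally dependent. For this they use an induction over minimal common extensions of paths and a Cauchy-Schwarz estimate \cite[\S5]{HLRS}, together with a subinvariance relation obtained by inclusion-exclusion \cite[\S4]{HLRS}.

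The theorem has since been absorbed into more general ones. Christensen \cite{C} used groupoids to find the KMS states for all finite $k$-graphs and all $r$ and $\beta$. Afsar, Larsen and Neshveyev \cite{ALN} and Kakariadis \cite{K} treated product systems, and there is an abstract version in \cite{LNY}. The shortest earlier route to the theorem that we know is to specialise the method of \cite{ALN, K}, which goes back to \cite{LN} and \cite[\S10]{LR}. One shows that the translates of a vacuum projection are mutually orthogonal and have total mass $1$ in the given state, and then reconstructs the state from its compressions to these projections.

Here we prove the theorem (Theorem~\ref{main}) with no subinvariance relation, no inclusion-exclusion, no decomposition of the identity and no reconstruction formula. Our approach rests on two observations. First, if $a$ is homogeneous and its degree has positive $j$th coordinate, then the KMS condition gives
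\[
\phi(a)=e^{-\beta r_j}\sum_{f\in\Lambda^{e_j}}\phi(t_f^*at_f),
\]
and each $t_f^*at_f$ has the same degree as $a$. So we can iterate, and counting paths shows that $\phi(a)=0$ (Proposition~\ref{key}). Second, this argument does not need $\phi$ to be positive. Thus we can solve a linear system for the parameter $\epsilon$, identify the given state with the corresponding signed Gibbs functional, and only afterwards read off that $\epsilon\geq 0$.

Several of the ingredients are borrowed. The Gibbs states and their parametrisation are those of \cite{HLRS}, and the proof of \cite[Theorem~5.1]{HLRS} ends with the same count of paths as ours. The closest precedent for our iteration is due to Bruce, Laca, Ramagge and Sims \cite[\S2]{BLRS}, who apply the KMS condition and Nica covariance alternately to a monomial in a semigroup algebra; \cite[\S8]{ALN} has related criteria for gauge invariance. The displayed equation, imposed for all $a$ and $j$, is the characterisation of states of infinite type in \cite[Theorem~C]{K}. Our contribution is to use it for an arbitrary KMS functional on one homogeneous subspace at a time, and to postpone positivity to the end. The theorems themselves are not new.

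We set up notation in \S\ref{sec:back}, and prove the main theorem in \S\ref{sec:char} and \S\ref{sec:main}. Besides the definitions, the proof uses only the path representation and the standard fact that the KMS condition can be checked on a dense subalgebra. In \S\ref{sec:crit} we deduce the companion result \cite[Theorem~7.2]{HLRS} about the critical inverse temperature.

\section{Background}\label{sec:back}

\subsection{Higher-rank graphs and their Toeplitz algebras}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$ \cite{KP}. We put $\Lambda^n=d^{-1}(n)$, identify $\Lambda^0$ with the set of vertices, and write $s$ for the source map. Notation such as $v\Lambda^nu$ restricts to paths with range $v$ and source $u$. Throughout, $\Lambda$ is \emph{finite}, meaning that every $\Lambda^n$ is finite. We allow sources. By unique factorisation, the \emph{vertex matrices} $A_j(v,u)=|v\Lambda^{e_j}u|$ commute, and $A^n:=\prod_jA_j^{n_j}$ has entries $|v\Lambda^nu|$.

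The \emph{Toeplitz algebra} $\TC$ of \cite{RS} is the universal $C^*$-algebra generated by partial isometries $\{t_\lambda:\lambda\in\Lambda\}$ subject to the following relations. The $q_v:=t_v$ for $v\in\Lambda^0$ are mutually orthogonal projections; $t_\mu t_\nu=t_{\mu\nu}$ for composable $\mu,\nu$; $t_\lambda^*t_\lambda=q_{s(\lambda)}$; $q_v\geq\sum_{\lambda\in v\Lambda^n}t_\lambda t_\lambda^*$; and
\begin{equation}\label{nica}
t_\mu^*t_\nu=\sum_{\mu\eta=\nu\zeta\,\in\,\Lambda^{d(\mu)\vee d(\nu)}}t_\eta t_\zeta^*,
\end{equation}
where the sum is over pairs $(\eta,\zeta)$. Then $\sum_vq_v=1$, we have $t_\mu t_\nu=0$ unless $\mu$ and $\nu$ are composable, and $t_\mu^*t_\nu=\delta_{\mu,\nu}q_{s(\mu)}$ when $d(\mu)=d(\nu)$.

For $g\in\ZZ^k$ and $1\leq j\leq k$ we set
\[
\T_g:=\lsp\{t_\mu t_\nu^*:d(\mu)-d(\nu)=g\}\quad\text{and}\quad P_j:=\sum_{f\in\Lambda^{e_j}}t_ft_f^*.
\]
Each summand in \eqref{nica} has $d(\eta)-d(\zeta)=d(\nu)-d(\mu)$, so $\T_g\T_h\subset\T_{g+h}$, and the $\T_g$ span a dense $*$-subalgebra. If $d(\mu)_j>0$, then $\mu=f\mu'$ for some $f\in\Lambda^{e_j}$, and so $P_jt_\mu=t_\mu$. Hence
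\begin{equation}\label{absorb}
P_ja=a\quad\text{whenever $a\in\T_g$ and $g_j>0$.}
\end{equation}

Let $\{h_\lambda\}$ be the standard basis of $\ell^2(\Lambda)$. The \emph{path representation} $\pi$ of $\TC$ is given by $\pi(t_\mu)h_\lambda=h_{\mu\lambda}$ if $\lambda\in s(\mu)\Lambda$, and $\pi(t_\mu)h_\lambda=0$ otherwise \cite[Example~7.4]{RS}. Thus $\pi(q_v)$ and $\pi(P_j)$ are the projections onto the closed spans of $\{h_\lambda:\lambda\in v\Lambda\}$ and $\{h_\lambda:d(\lambda)_j>0\}$, respectively.

\subsection{KMS states and KMS functionals}
Fix $r\in\RR^k$ and $\beta\in\RR$. Let $\alpha$ be the action of $\RR$ on $\TC$ such that $\alpha_t(t_\lambda)=e^{itr\cdot d(\lambda)}t_\lambda$, and write
\[
w(\lambda):=e^{-\beta r\cdot d(\lambda)},\quad\text{so that}\quad w(\mu\nu)=w(\mu)w(\nu).
\]
A state $\phi$ is a \emph{KMS$_\beta$ state} if $\phi(ba)=\phi(a\alpha_{i\beta}(b))$ for all $\alpha$-analytic $a$ and $b$. It is enough to verify this on a dense $\alpha$-invariant $*$-subalgebra of analytic elements (see \cite[\S5.3.1]{BR} or \cite[Proposition~8.12.3]{P}). Every $b\in\T_g$ is analytic, with $\alpha_{i\beta}(b)=e^{-\beta r\cdot g}b$. So by continuity, $\phi$ is a KMS$_\beta$ state if and only if
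\begin{equation}\label{kms}
\phi(ba)=e^{-\beta r\cdot g}\phi(ab)\quad\text{for all $g\in\ZZ^k$, $b\in\T_g$ and $a\in\TC$.}
\end{equation}
(For $\beta=0$ it is customary to require $\alpha$-invariance as well. This makes no difference to any result below.)

By a \emph{KMS$_\beta$ functional} we mean a bounded self-adjoint linear functional $\phi$ on $\TC$ such that
\begin{equation}\label{gen}
\phi(t_\lambda a)=w(\lambda)\phi(at_\lambda)\quad\text{for all $\lambda\in\Lambda$ and $a\in\TC$.}
\end{equation}
We write $m^\phi$ for the vector $(\phi(q_v))\in\RR^{\Lambda^0}$. Taking $\lambda=\mu$ and $a=t_\nu^*$ in \eqref{gen} gives
\begin{equation}\label{core}
\phi(t_\mu t_\nu^*)=\delta_{\mu,\nu}w(\mu)m^\phi_{s(\mu)}\quad\text{when $d(\mu)=d(\nu)$.}
\end{equation}
The following reduction to generators is well known (compare \cite[Lemma~1.9]{ALN}).

\begin{lem}\label{generators}
A state of $\TC$ is a KMS$_\beta$ state if and only if it is a KMS$_\beta$ functional.
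\end{lem}

\begin{proof}
Equation \eqref{gen} is a special case of \eqref{kms}. Conversely, conjugating \eqref{gen} gives $\phi(t_\lambda^*a)=w(\lambda)^{-1}\phi(at_\lambda^*)$ for all $a$. Hence $\phi(t_\mu t_\nu^*a)=w(\mu)w(\nu)^{-1}\phi(at_\mu t_\nu^*)$, which is \eqref{kms}.
\end{proof}

\section{KMS functionals at large inverse temperatures}\label{sec:char}

When $\beta r_j>\ln\rho(A_j)$ (with $\ln 0=-\infty$), the matrix $B_j:=e^{-\beta r_j}A_j$ has spectral radius less than $1$, and so $B_j^N\to0$ as $N\to\infty$. This is all we need to remove the restriction on degrees in \eqref{core}.

\begin{prop}\label{key}
Let $\Lambda$ be a finite $k$-graph, and assume that $\beta r_j>\ln\rho(A_j)$ for every $j$. Then each KMS$_\beta$ functional $\phi$ satisfies
\[
\phi(t_\mu t_\nu^*)=\delta_{\mu,\nu}w(\mu)m^\phi_{s(\mu)}\quad\text{for all $\mu,\nu\in\Lambda$.}
\]
In particular, $\phi$ is determined by $m^\phi$.
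\end{prop}

\begin{proof}
In view of \eqref{core}, we have to show that $\phi$ vanishes on $\T_g$ for $g\neq0$. Since $\phi$ is self-adjoint and $\T_g^*=\T_{-g}$, we may assume that $g_j>0$ for some $j$. For $a\in\T_g$, \eqref{absorb} and \eqref{gen} give
\[
\phi(a)=\sum_{f\in\Lambda^{e_j}}\phi(t_ft_f^*a)=\sum_{f\in\Lambda^{e_j}}w(f)\phi(t_f^*at_f).
\]
Each $t_f^*at_f$ is again in $\T_g$, so we can apply this identity $N$ times. By unique factorisation, the result is
\[
\phi(a)=\sum_{\lambda\in\Lambda^{Ne_j}}w(\lambda)\phi(t_\lambda^*at_\lambda).
\]
Thus $|\phi(a)|\leq\|\phi\|\,\|a\|\sum_{v,u}B_j^N(v,u)$, and the right-hand side tends to $0$.
\end{proof}

\begin{rmk}
For states, Proposition~\ref{key} is the difficult direction of \cite[Theorem~5.1]{HLRS}. Our proof involves one coordinate at a time. So it also shows that the single inequality $\beta r_j>\ln\rho(A_j)$ makes every KMS$_\beta$ state vanish on each $\T_g$ with $g_j\neq0$, whatever happens in the other coordinates.
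\end{rmk}

\section{The simplex of KMS states at large inverse temperatures}\label{sec:main}

We now prove \cite[Theorem~6.1]{HLRS}. That theorem assumes that $\Lambda$ has no sources and that $r\in(0,\infty)^k$, but we have no use for either hypothesis.

\begin{thm}\label{main}
Let $\Lambda$ be a finite $k$-graph, and assume that $r\in\RR^k$ and $\beta\in\RR$ satisfy $\beta r_j>\ln\rho(A_j)$ for every $j$. Put $G:=\prod_{j=1}^k(1-e^{-\beta r_j}A_j)^{-1}$.
\begin{enumerate}
\item\label{ma} Each $y_v:=\sum_{\lambda\in\Lambda v}e^{-\beta r\cdot d(\lambda)}$ belongs to $[1,\infty)$. If $\epsilon\in[0,\infty)^{\Lambda^0}$, then $m:=G\epsilon$ is non-negative and $A_jm\leq e^{\beta r_j}m$ for every $j$. Moreover, $m$ is a probability measure exactly when $\epsilon\cdot y=1$.
\item\label{mb} For each $\epsilon$ in the simplex $\Sigma_\beta:=\{\epsilon\in[0,\infty)^{\Lambda^0}:\epsilon\cdot y=1\}$, the system $(\TC,\alpha)$ has a KMS$_\beta$ state $\phi_\epsilon$ such that
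\[
\phi_\epsilon(t_\mu t_\nu^*)=\delta_{\mu,\nu}e^{-\beta r\cdot d(\mu)}(G\epsilon)_{s(\mu)}\quad\text{for all $\mu,\nu\in\Lambda$.}
\]
\item\label{mc} The assignment $\epsilon\mapsto\phi_\epsilon$ is an affine homeomorphism from $\Sigma_\beta$ onto the set of all KMS$_\beta$ states, with inverse $\phi\mapsto\prod_{j=1}^k(1-e^{-\beta r_j}A_j)m^\phi$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{ma}]
The series $\sum_{N\geq0}B_j^N$ converges to $(1-B_j)^{-1}$, and its terms are non-negative matrices. Multiplying these $k$ series gives $G=\sum_{n\in\NN^k}e^{-\beta r\cdot n}A^n$, that is,
\begin{equation}\label{green}
G(v,u)=\sum_{\lambda\in v\Lambda u}w(\lambda).
\end{equation}
So $y_u=\sum_vG(v,u)$ is finite, and $y_u\geq w(u)=1$. It follows too that $m\geq0$ and $\sum_vm_v=\epsilon\cdot y$. Finally, $(1-B_j)m=\prod_{l\neq j}(1-B_l)^{-1}\epsilon\geq0$.
\end{proof}

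\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{mb}]
We define $\phi_\epsilon$ for every $\epsilon\in\RR^{\Lambda^0}$, regardless of signs. Since $\sum_\lambda w(\lambda)=\sum_vy_v<\infty$, the diagonal operator $D:h_\lambda\mapsto w(\lambda)\epsilon_{s(\lambda)}h_\lambda$ on $\ell^2(\Lambda)$ is self-adjoint and of trace class. Thus
\[
\phi_\epsilon(a):=\Tr(D\pi(a))
\]
is a bounded self-adjoint functional. Evaluating on basis vectors shows that $D\pi(t_\mu)=w(\mu)\pi(t_\mu)D$, and so
\[
\phi_\epsilon(t_\mu a)=w(\mu)\Tr\big(\pi(t_\mu)D\pi(a)\big)=w(\mu)\phi_\epsilon(at_\mu).
\]
Hence $\phi_\epsilon$ is a KMS$_\beta$ functional. By \eqref{green},
\begin{equation}\label{vertex}
\phi_\epsilon(q_v)=\sum_{\lambda\in v\Lambda}w(\lambda)\epsilon_{s(\lambda)}=(G\epsilon)_v\quad\text{and}\quad\phi_\epsilon(1)=\epsilon\cdot y.
\end{equation}
Proposition~\ref{key} now gives the formula for $\phi_\epsilon(t_\mu t_\nu^*)$. If $\epsilon\in\Sigma_\beta$, then $D\geq0$ and $\phi_\epsilon(1)=1$, so $\phi_\epsilon$ is a KMS$_\beta$ state by Lemma~\ref{generators}.
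\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\eqref{mc}]
Let $\phi$ be a KMS$_\beta$ state, and put $\epsilon:=G^{-1}m^\phi\in\RR^{\Lambda^0}$. By \eqref{vertex}, the KMS$_\beta$ functionals $\phi$ and $\phi_\epsilon$ agree on every $q_v$, so Proposition~\ref{key} implies that $\phi=\phi_\epsilon$. In particular, $\epsilon\cdot y=1$. For $v\in\Lambda^0$, let $b:=q_v(1-P_1)\cdots(1-P_k)$. Then $\pi(b)$ is the projection onto $\CC h_v$, and so
\[
\epsilon_v=\phi_\epsilon(b^*b)=\phi(b^*b)\geq0.
\]
Thus $\epsilon\in\Sigma_\beta$, and our map is onto. Equation \eqref{vertex} shows that it is injective and has the stated inverse. It is the restriction of a linear map on $\RR^{\Lambda^0}$, so it is affine and weak* continuous, and it is a homeomorphism because $\Sigma_\beta$ is compact.
\end{proof}

\section{The critical inverse temperature}\label{sec:crit}

In this section every $A_j$ is \emph{irreducible}: for all $v,u$ there exists $N\geq1$ with $A_j^N(v,u)>0$. Then $\Lambda$ has no sources, and $\rho_j:=\rho(A_j)\geq1$ because some power of $A_j$ has a diagonal entry which is a positive integer. The Perron-Frobenius theorem \cite[Theorem~1.5]{Seneta} says that the $\rho_j$-eigenspaces of $A_j$ and of its transpose are each spanned by a strictly positive vector.

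The graph algebra $C^*(\Lambda)$ is the quotient of $\TC$ by the ideal generated by the projections $1-P_j$, because the Cuntz-Krieger relation need only be imposed in the degrees $e_j$ \cite[Remark~1.6(iii)]{KP}. We write $\alpha$ also for the induced action on $C^*(\Lambda)$. The next result is \cite[Theorem~7.2]{HLRS}. The argument follows the same outline as the original, but we do not need to know in advance that the $A_j$ have a common eigenvector.

\begin{thm}\label{critical}
Let $\Lambda$ be a finite $k$-graph whose vertex matrices are irreducible. Take $r_j=\ln\rho_j$, and assume that $r_1,\dots,r_k$ are rationally independent.
\begin{enumerate}
\item\label{ca} There is exactly one probability vector $x$ with $A_jx=\rho_jx$ for all $j$, and there is exactly one KMS$_1$ state $\phi$ of $(\TC,\alpha)$. It is given by
\[
\phi(t_\mu t_\nu^*)=\delta_{\mu,\nu}e^{-r\cdot d(\mu)}x_{s(\mu)}.
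\]
\item\label{cb} The state $\phi$ descends to a KMS$_1$ state of $(C^*(\Lambda),\alpha)$, and this system has no other KMS$_\beta$ state for any $\beta\in\RR$.
\end{enumerate}
\end{thm}

\begin{proof}
Rational independence forces $\rho_j>1$ for all $j$. We first consider an arbitrary KMS$_\beta$ state $\psi$ of $\TC$. By \eqref{core},
\begin{equation}\label{gap}
0\leq\psi\big(q_v(1-P_j)\big)=\big((1-\rho_j^{-\beta}A_j)m^\psi\big)_v.
\end{equation}
Pairing with a strictly positive $\rho_j$-eigenvector $z$ of the transpose of $A_j$ gives
\[
\sum_{v}z_v\,\psi\big(q_v(1-P_j)\big)=(1-\rho_j^{1-\beta})\,z\cdot m^\psi.
\]
The summands on the left are non-negative and $z\cdot m^\psi>0$, so
\begin{equation}\label{iff}
\psi(1-P_j)=0\quad\Longleftrightarrow\quad\beta=1.
\end{equation}

\eqref{ca} Theorem~\ref{main} supplies a KMS$_\beta$ state for each $\beta>1$. A weak* cluster point of these states as $\beta\downarrow1$ satisfies \eqref{gen} with $\beta=1$, and so is a KMS$_1$ state. Now let $\phi$ be any KMS$_1$ state. By \eqref{iff} and \eqref{gap}, the probability vector $x:=m^\phi$ satisfies $A_jx=\rho_jx$ for all $j$, and the Perron-Frobenius theorem allows at most one such vector. If $g\neq0$, then $r\cdot g\neq0$, and taking $a=1$ in \eqref{kms} shows that $\phi$ vanishes on $\T_g$. With \eqref{core}, this gives the formula for $\phi$, and hence uniqueness.

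\eqref{cb} Since $\phi(1-P_j)=0$, \eqref{kms} and the Cauchy-Schwarz inequality give
\[
\phi\big(b(1-P_j)a\big)=e^{-r\cdot g}\phi\big((1-P_j)ab\big)=0
\]
for $b\in\T_g$ and $a\in\TC$. So $\phi$ vanishes on the ideal generated by the $1-P_j$, and descends to a KMS$_1$ state of $C^*(\Lambda)$. Conversely, a KMS$_\beta$ state of $C^*(\Lambda)$ lifts to a KMS$_\beta$ state $\psi$ of $\TC$ with $\psi(1-P_j)=0$. Then $\beta=1$ by \eqref{iff}, and $\psi=\phi$ by part~\eqref{ca}.
\end{proof}

\begin{rmk}
At the critical inverse temperature the matrices $B_j^N$ do not tend to $0$, so the argument of Proposition~\ref{key} is not available. Uniqueness can indeed fail when the $r_j$ are rationally dependent \cite[Example~7.3]{HLRS}, and the KMS states in that case are described in \cite{HLRS3, C}.
\end{rmk}

\end{document}
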